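\documentclass{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\EE}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\CC}{\mathcal C}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\OO}{\mathcal O}
\newcommand{\WW}{\mathcal W}
\newcommand{\pdim}{\dim_{\mathrm P}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sys}{sys}

\begin{document}

\title[Exceptions to the inhomogeneous Littlewood conjecture]{The packing dimension of the set of counterexamples to the inhomogeneous Littlewood conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the set $\EE$ of pairs $(\alpha,\beta)$, with $1,\alpha,\beta$ linearly independent over $\Q$, such that
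\[
\liminf_{|q|\to\infty}|q|\,\|q\alpha-\gamma\|\,\|q\beta-\delta\|>0
\]
for some real $\gamma,\delta$. This set was conjectured to be empty until Moshchevitin recently found a point in it. We prove that its packing dimension is exactly $1$, and that the largest packing dimension of a fibre with $\beta$ fixed is exactly $1/2$. The projection of $\EE$ to a coordinate axis has packing dimension between $2/3$ and $3/4$. The upper bounds combine measure rigidity with a weighted count in which each coordinate predicts digits of the other. The lower bounds come from Cantor sets with prescribed rational approximations.
\end{abstract}

\maketitle

\section{Introduction}

Write $\|x\|$ for the distance from $x$ to the nearest integer. Littlewood's conjecture predicts that $\liminf q\|q\alpha\|\|q\beta\|=0$ for all real $\alpha,\beta$. Its inhomogeneous form, which goes back to a problem of Cassels, asks which pairs $(\alpha,\beta)$ satisfy
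\begin{equation}\label{ILC}
\liminf_{|q|\to\infty}|q|\,\|q\alpha-\gamma\|\,\|q\beta-\delta\|=0\quad\text{for all }\gamma,\delta\in\R.
\end{equation}
Call $(\alpha,\beta)$ \emph{totally irrational} if $1,\alpha,\beta$ are linearly independent over $\Q$. The first pairs satisfying \eqref{ILC} were found by Shapira.

\begin{theorem}[{\cite[Shapira]{Sh}}]\label{Shapira}
Almost every pair satisfies \eqref{ILC}. Every pair satisfying \eqref{ILC} is totally irrational.
\end{theorem}

Thus the exceptions form a null set which contains all rational lines. Its Hausdorff dimension was computed by Kim.

\begin{theorem}[{\cite[Kim]{Kim}}]\label{Kim}
The set of pairs which fail \eqref{ILC} has Hausdorff dimension $1$.
\end{theorem}

The rational lines already account for the value $1$. The remaining exceptions form the set
\[
\EE=\{(\alpha,\beta)\in\R^2:\ (\alpha,\beta)\text{ is totally irrational and fails \eqref{ILC}}\}.
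\]
Bugeaud \cite[Problem 24]{Bu} asked whether $\EE$ is empty, and Chow and Jones \cite[Conjecture 1.3]{CJ} stated this as the inhomogeneous Littlewood conjecture. It has just been disproved.

\begin{theorem}[{\cite[Moshchevitin]{Mo}}]\label{Mosh}
For every even $b\ge2$, the pair $\big(\sum_{k\ge0}b^{-(2k+1)!},\sum_{k\ge1}b^{-(2k)!}\big)$ belongs to $\EE$.
\end{theorem}

This leaves the problem of determining how large $\EE$ is. The three theorems above allow its packing dimension to be anywhere between $0$ and $2$. They also allow $\EE$ to meet almost every vertical line.

\subsection{Main results}
We solve the problem for the packing dimension $\pdim$.

\begin{theorem}\label{main}
$\pdim\EE=1$.
\end{theorem}

Hausdorff dimension never exceeds packing dimension, so the upper bound strengthens Theorem \ref{Kim}. The lower bound shows that, in packing dimension, the counterexamples are as plentiful as the trivial exceptions.

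Unlike the rational lines, however, $\EE$ is small in each coordinate. Put $\pi(\alpha,\beta)=\alpha$, and for $E\subset\R^2$ put $E_\beta=\{\alpha:(\alpha,\beta)\in E\}$.

\begin{theorem}\label{fibres}
We have
\[
\max_{\beta\in\R}\pdim\EE_\beta=\frac12\qquad\text{and}\qquad\frac23\le\pdim\pi(\EE)\le\frac34.
\]
\end{theorem}

So for every $\alpha$ outside a set of packing dimension at most $3/4$, property \eqref{ILC} holds simultaneously for all $\beta\notin\Q+\Q\alpha$. We do not determine $\pdim\pi(\EE)$ exactly, nor the Hausdorff dimension of $\EE$.

A single example gives both sharp lower bounds.

\begin{proposition}\label{product}
There is an explicit Cantor set $\CC\subset(0,1)$ with $\pdim\CC=1/2$ and $\pdim(\CC\times\CC)=1$ such that, for all $\alpha,\beta\in\CC$, there are $\gamma,\delta\in\R$ with
\begin{equation}\label{bad}
\inf_{q\in\Z\setminus\{0\}}|q|\,\|q\alpha-\gamma\|\,\|q\beta-\delta\|>0.
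\end{equation}
\end{proposition}

For the upper bounds we work with a larger set, defined dynamically. Let $\XX=\mathrm{SL}_3(\R)/\mathrm{SL}_3(\Z)$ be the space of unimodular lattices in $\R^3$. Put
\[
\Lambda_{\alpha,\beta}=\{(q\alpha-p,\,q\beta-r,\,q):p,q,r\in\Z\},\qquad g(t,t')=\diag(e^t,e^{t'},e^{-t-t'}).
\]
Let $\Omega(\alpha,\beta)$ be the set of limit points of $g(t,t')\Lambda_{\alpha,\beta}$ as $\min(t,t')\to\infty$, and define
\[
\NN=\{(\alpha,\beta)\text{ totally irrational}:\ \Omega(\alpha,\beta)\ne\XX\}.
\]
Shapira \cite[Section 4]{Sh} proved that \eqref{ILC} holds whenever $\Lambda_{\alpha,\beta}$ has a dense orbit under the group $\Delta=\{g(t,t'):t,t'\in\R\}$. Hence $\EE\subset\NN$.

\begin{theorem}\label{nondense}
We have $\pdim\NN\le1$, $\pdim\pi(\NN)\le3/4$, and $\pdim\NN_\beta\le1/2$ for every $\beta$.
\end{theorem}

It follows that Theorems \ref{main} and \ref{fibres} also hold with $\NN$ in place of $\EE$.

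Like Kim, we use the measure rigidity theorem of Einsiedler, Katok and Lindenstrauss. Kim estimates the set of orbits which diverge on average under the higher rank action. We instead follow the two boundary rays $g(t,0)$ and $g(0,t)$. Along the first ray, rigidity forces about half of the digits of $\alpha$ to be determined by earlier digits of $\alpha$ and $\beta$. The second ray does the same for $\beta$. Total irrationality keeps these two predictions from being circular.

Section \ref{S2} collects the tools we need. Section \ref{S3} describes the limit measures along a boundary ray, and Section \ref{S4} deduces Theorem \ref{nondense}. In Section \ref{S5} we construct two Cantor sets and finish the proofs of the other results.

\section{Preliminaries and auxiliary results}\label{S2}

On $\R^2$ we use the supremum norm $|\cdot|$. The notation $f\ll g$ means $f\le Cg$ for a constant $C$, and $f\asymp g$ means $f\ll g\ll f$.

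\subsection{Packing dimension}
A set has packing dimension at most $s$ if it is covered by countably many sets of upper box dimension at most $s$. For lower bounds we use the packing version of the mass distribution principle.

\begin{proposition}[{\cite[Proposition 2.3]{Fa}}]\label{MDP}
Let $\mu$ be a Borel probability measure on $\R^n$, and let $E$ be a Borel set with $\mu(E)>0$. If
\[
\limsup_{r\to0}\frac{\log\mu(B(x,r))}{\log r}\ge s\quad\text{for all }x\in E,
\]
then $\pdim E\ge s$.
\end{proposition}

\subsection{Continued fractions and lacunary sets}
Let $\alpha=[a_1,a_2,\dots]\in(0,1)$ have convergents $p_n/q_n$, with $q_{-1}=0$ and $q_0=1$. Then
\begin{equation}\label{CF}
q_{n+1}=a_{n+1}q_n+q_{n-1},\qquad q_{n+2}\ge2q_n,\qquad\frac1{2q_{n+1}}<|q_n\alpha-p_n|<\frac1{q_{n+1}}.
\end{equation}
The cylinder of order $n$ containing $\alpha$ is an interval of length at least $1/(2q_n^2)$.

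For $R=1,2,4,\dots$ let $S_R=\{v\in\Z^2:R/2<|v|\le R\}$. Call $\WW\subset\Z^2\setminus\{0\}$ \emph{lacunary} if $\#(\WW\cap S_R)$ is bounded. The next lemma is a form of a classical one; see \cite[Chapter V]{Ca}.

\begin{lemma}\label{lacunary}
If $\WW$ is lacunary, then there are $\gamma,\delta\in\R$ with $\inf_{(a,b)\in\WW}\|a\gamma+b\delta\|>0$.
\end{lemma}

\begin{proof}
Let $P$ be a large integer. We construct nested closed squares $\Sigma_j$ of side $P^{-j}$, starting from $\Sigma_0=[0,1]^2$. There are $O(\log P)$ vectors $v\in\WW$ with $P^{j-1}<|v|\le P^j$. For each of them, the set $\{x:\|v\cdot x\|<P^{-2}\}$ meets $\Sigma_j$ in $O(1)$ strips of width at most $2P^{-j-1}$. It therefore meets $O(P)$ of the $P^2$ subsquares of side $P^{-j-1}$. Choose a subsquare $\Sigma_{j+1}$ which misses all these sets, and take $(\gamma,\delta)\in\bigcap_j\Sigma_j$.
\end{proof}

\subsection{Lattices and entropy}
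We write $(x,y,z)$ for the coordinates in $\R^3$ and $\Lambda^*$ for the lattice dual to $\Lambda$. Put $g_t=g(t,0)$ and
\[
u_1(s)(x,y,z)=(x+sz,y,z),\qquad u_2(s)(x,y,z)=(x,y+sz,z).
\]
Then $g_tu_1(s)=u_1(e^{2t}s)g_t$ and $g_tu_2(s)=u_2(e^ts)g_t$. Limits of measures are always vague limits, so mass may be lost.

\begin{theorem}[{\cite[Corollary 1.4]{EKL}}]\label{EKL}
A $\Delta$-invariant and ergodic probability measure on $\XX$ which has positive entropy for some element of $\Delta$ is the Haar measure.
\end{theorem}

A \emph{coupling} for a finite measure $\nu$ on $\XX$ is a measure on $\XX\times(\R\setminus\{0\})$ which is sent to $\nu$ by each of the maps $(\Lambda,s)\mapsto\Lambda$ and $(\Lambda,s)\mapsto u_1(s)\Lambda$. Its projection to the $s$-coordinate is called its \emph{law}. The following is a form of the standard link between recurrence along unstable leaves and entropy.

\begin{lemma}\label{entropy}
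A $g_1$-invariant probability measure $\nu$ on $\XX$ which has a coupling has positive entropy for $g_1$.
\end{lemma}

\begin{proof}
Give $\XX$ the metric induced by a right-invariant Riemannian metric. Choose countably many balls which separate points, each having a radius at which the $\nu$-measure is differentiable as a function of the radius. Let $\mathcal P$ be the partition into one of these balls and its complement.

By the Borel--Cantelli lemma, for almost every $\Lambda$ and all large $j$, the $e^{-j}$-neighbourhood of $g_{-j}\Lambda$ lies in one element of $\mathcal P$. For each $s$ and all large $j$, this neighbourhood contains $g_{-j}u_1(s)\Lambda$.

Suppose that the entropy is zero. Then, for every $J$, the partition $\mathcal P$ is measurable modulo null sets with respect to $\bigvee_{j\ge J}g_j\mathcal P$. Hence there is a set of full measure in which no two points $\Lambda$ and $u_1(s)\Lambda$ are separated by any of our balls. The coupling now shows that almost every $\Lambda$ is fixed by some $u_1(s)$ with $s\ne0$. For such a lattice, $g_{-j}\Lambda$ is fixed by $u_1(e^{-2j}s)$, and so leaves every compact set. This contradicts Poincar\'e recurrence.
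\end{proof}

\section{Limit measures along a boundary ray}\label{S3}

Let $\YY\subset\XX$ be the closed set of lattices having $(0,1,0)$ as a primitive vector. It contains every $\Lambda_{\alpha,\beta}$ and is invariant under $g_t$, $u_1(s)$ and $u_2(s)$. If $\Lambda\in\YY$, then every vector of $\Lambda^*$ has integral second coordinate. Put
\[
\YY_N=\{\Lambda\in\YY:(0,N,0)\in\Lambda^*\},\qquad\YY_\infty=\bigcup_{N\ge1}\YY_N.
\]
Call a compact set $K\subset\YY$ \emph{sparse} if
\[
M(K)=\sup_{\Lambda\in\YY}\#\{s\in[0,1]:u_1(s)\Lambda\in K\}<\infty.
\]
Finite unions and $g_t$-images of sparse sets are sparse. Let $t_0=\frac12\log2$ and $T=g_{t_0}$.

\begin{proposition}\label{limits}
Suppose that $\Omega(\alpha,\beta)\ne\XX$. Let $m$ be a limit of the measures $\frac1n\sum_{0\le i<n}\delta_{T^i\Lambda_{\alpha,\beta}}$ along a sequence $n\to\infty$. Then for every $\varepsilon>0$ there are $N\ge1$ and a sparse set $K$ with
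\[
m\big(\YY\setminus(\YY_N\cup K)\big)<\varepsilon.
\]
\end{proposition}

We will average $m$ in a commuting direction and apply rigidity. This strategy goes back to Johnson and Rudolph \cite{JR}, and was used on homogeneous spaces in \cite{EFS,Shi}. The difficulty here is that all the mass could escape.

\subsection{Non-escape of mass}

\begin{lemma}\label{escape}
Let $\nu_n$ be probability measures on $\XX$ which are invariant under the flow $g_t$ and have couplings with a common law $\sigma$. Suppose that, for $\nu_n$-almost every $\Lambda$, every non-zero vector of $\Lambda$ or $\Lambda^*$ in $(-1,1)^3$ has $xz\ne0$. Then $\nu_n$ does not tend to $0$.
\end{lemma}

\begin{proof}
Put $\Lambda^\dagger=\{(-z,y,x):(x,y,z)\in\Lambda^*\}$. The map $\Lambda\mapsto\Lambda^\dagger$ commutes with $g_t$ and $u_1(s)$, and
\begin{equation}\label{pairing}
yy'+xz'-zx'\in\Z\qquad\text{for }(x,y,z)\in\Lambda,\ (x',y',z')\in\Lambda^\dagger.
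\end{equation}
In this proof we use the norm $|w|=\max(2|x|,|y|,2|z|)$. Let $\sys(\Lambda)$ be the least norm of a non-zero vector in $\Lambda\cup\Lambda^\dagger$, and call a vector attaining it \emph{minimal}. The cross product of two independent lattice vectors $w,w'$ lies in the dual lattice and has norm at most $2|w||w'|$. Therefore
\begin{equation}\label{isolated}
|w'|\ge1/2\quad\text{if $w$ is minimal and $w'$ is an independent vector of the same lattice.}
\end{equation}

Suppose that $\nu_n\to0$. By Mahler's criterion there are $\delta_n\to0$ with $\nu_n\{\sys<\delta_n\}\to1$.

\emph{Step 1.} Fix $C>1$. Let $B_n$ be the set of $\Lambda$ such that $\Lambda$ or $\Lambda^\dagger$ contains a vector $w$ with
\[
|w|\le C\delta_n,\qquad C^{-1}\le|x/z|\le C,
\]
while all vectors of that lattice independent of $w$ have norm at least $1/C$.

Consider an orbit segment of length $\ell_n=\log(C^{-2}\delta_n^{-1})-1$. The map $g_t$ changes norms by a factor of at most $e^{|t|}$. Hence, in each of the two lattices, all vectors responsible for visits of this segment to $B_n$ are proportional. Since $g_t$ multiplies $|x/z|$ by $e^{2t}$, the segment spends time at most $2\log C$ in $B_n$. By invariance, $\nu_n(B_n)\le2\log C/\ell_n\to0$.

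\emph{Step 2.} Let $P_n$ be the set where $\sys<\delta_n$ and some minimal vector has $|x|\le|z|$. Let $\Lambda\in P_n$ and $\kappa\le|s|\le1/\kappa$. We may assume that $z\ne0$. Take $C$ large in terms of $\kappa$ and use \eqref{isolated}. If $|x|\ge\kappa|z|/2$, then $\Lambda\in B_n$. Otherwise $u_1(s)\Lambda\in B_n$. The coupling gives
\[
\nu_n(P_n)\le2\nu_n(B_n)+\sigma\{s:|s|\notin[\kappa,1/\kappa]\}.
\]
Letting $n\to\infty$ and then $\kappa\to0$, we get $\nu_n(P_n)\to0$.

\emph{Step 3.} Let $\varphi(\Lambda)$ be the right derivative of $t\mapsto\log\sys(g_t\Lambda)$ at $0$. It is the least right derivative of $\log|g_tw|$ over the minimal vectors $w$, so $\varphi\in\{-1,0,1\}$. We have $\int\varphi\,d\nu_n=0$. To see this, apply invariance to the bounded function $\max(\log\sys,-M)$, which is $1$-Lipschitz along orbits, and let $M\to\infty$.

On $\{\sys<\delta_n\}\setminus P_n$ we have $\varphi\ge0$. Hence $\nu_n\{\varphi=1\}=\nu_n\{\varphi=-1\}\to0$. Let $G_n$ be the set where $\sys<\delta_n$ and some minimal vector satisfies
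\begin{equation}\label{middle}
|y|>2|x|>2|z|>0.
\end{equation}
Almost every point of $\{\sys<\delta_n,\ \varphi=0\}\setminus P_n$ lies in $G_n$. Thus $\nu_n(G_n)\to1$.

\emph{Step 4.} Let $n$ be large. Take $\Lambda\in G_n$ and a minimal vector $w$ satisfying \eqref{middle}, and put $t_1=\frac12\log|x/z|>0$. For $t\in[t_1,2t_1]$ we have
\[
e^{-t}|x|\le e^t|z|\le|x|<|y|/2,
\]
so $|g_{-t}w|=|y|<\delta_n$.

We claim that $g_{-t}\Lambda\notin G_n$. Otherwise it has a minimal vector $w'$ satisfying \eqref{middle}. If $w'$ and $g_{-t}w$ lie in the same lattice, they are proportional by \eqref{isolated}, which contradicts $e^{-t}|x|\le e^t|z|$. If they lie in different lattices, their pairing \eqref{pairing} has absolute value between $|yy'|/2>0$ and $3|yy'|/2<1$. This is also impossible.

So every point of $G_n$ spends at least half of some time interval $[-2t_1,0]$ outside $G_n$. The maximal ergodic inequality gives $\nu_n(G_n)\le3(1-\nu_n(G_n))$, contradicting Step 3.
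\end{proof}

\subsection{Proof of Proposition \ref{limits}}
The measure $m$ is $T$-invariant. Choose a countable union $Z$ of sparse sets with the largest possible measure, and enlarge it to be $T$-invariant. Since $\YY_{N!}$ increases to $\YY_\infty$, it suffices to show that the restriction $m'$ of $m$ to $\YY\setminus(Z\cup\YY_\infty)$ is zero. Suppose it is not, and normalise it. Note that $m'$ vanishes on all sparse sets.

We first construct a coupling for $m'$. Split $\YY$ into countably many Borel pieces, each contained in a compact flow box for $u_1$. On each piece, disintegrate $m'$ along the orbit segments of the box. Almost all the conditional measures are non-atomic. Otherwise, for some $k$, their atoms of mass at least $1/k$ would contain a compact set of positive measure. That set would meet each segment in at most $k$ points, and so would be sparse. Now choose a segment at random, and choose two points on it independently according to its conditional measure. They are almost surely distinct, so this defines a coupling.

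The measure $\bar m=t_0^{-1}\int_0^{t_0}(g_t)_*m'\,dt$ is invariant under the flow and also has a coupling. It gives no mass to $\YY_\infty$. Its support consists of limit points of $g_t\Lambda_{\alpha,\beta}$ as $t\to\infty$.

Almost every $\Lambda$ is recurrent in both directions of time. For such a lattice, no vector of $\Lambda$ or $\Lambda^*$ has exactly one of $x,z$ equal to zero. Indeed, along one of the two recurrence sequences, the images of such a vector would converge to $(0,y,0)$ without reaching it. The limit would lie in the original lattice and be fixed by the flow. Subtracting it would give arbitrarily short non-zero vectors in a convergent sequence of lattices, which is impossible. Since $\bar m(\YY_\infty)=0$, almost surely the only non-zero vectors with $xz=0$ are the multiples of $(0,1,0)$ in $\Lambda$.

The matrices $h_\tau=g(-\tau,2\tau)$ commute with $g_t$ and $u_1(s)$, and they expand $(0,1,0)$ for $\tau>0$. Hence the measures
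\[
\nu_n=\frac1n\int_n^{2n}(h_\tau)_*\bar m\,d\tau
\]
satisfy the hypotheses of Lemma \ref{escape}. They therefore have a non-zero limit $\nu$ along a subsequence. This limit is $\Delta$-invariant and is supported on $\Omega(\alpha,\beta)$.

The common law of the couplings is tight on $\R\setminus\{0\}$, so a further subsequence of them converges to a coupling for $\nu$. By Lemma \ref{entropy}, the normalisation of $\nu$ has positive entropy. The same is then true of some $\Delta$-ergodic component supported on $\Omega(\alpha,\beta)$. Theorem \ref{EKL} gives $\Omega(\alpha,\beta)=\XX$, a contradiction. \qed

\section{Packing dimension of $\NN$}\label{S4}

In this section we prove Theorem \ref{nondense}. By periodicity we may work in $[0,1)^2$. Fix $\varepsilon\in(0,1)$.

\subsection{A height function}
Let $k,N\ge1$ and $D=2^k$. An interval of \emph{level $j$} is one of the form $[iD^{-j},(i+1)D^{-j})$. Its \emph{children} are its $D$ subintervals of level $j+1$. For $(a,b,c)\in\Z^3$ put
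\[
V_j=\big(aD^{-j/2},\ D^{j/2}(a\alpha+b\beta+c)\big).
\]
If $V_j=(\xi,\zeta)$, then $(\xi,b,-\zeta)$ is the general vector of $(T^{kj}\Lambda_{\alpha,\beta})^*$. Define
\[
f_j(\alpha,\beta)=\max\frac1{|V_j|},\qquad F_j(I,\beta)=\sup_{\alpha\in I}f_j(\alpha,\beta),
\]
where the maximum is over the non-zero triples such that
\begin{equation}\label{triples}
b=0,\qquad\text{or}\qquad b=N\ \text{ and }\ |a|\ge ND.
\end{equation}
Part (iii) of the next lemma is a contraction inequality of the kind used in \cite{EMM,KKLM}.

\begin{lemma}\label{height}
The following hold.
\begin{itemize}
\item[(i)] $1\le f_j\le D^{j/2}$ and $f_{j+1}\le\sqrt D f_j$.
\item[(ii)] If $|\alpha-\alpha'|\le D^{-j}$ and $|\beta-\beta'|\le D^{1-j}$, then $f_j(\alpha',\beta')\le3f_j(\alpha,\beta)$.
\item[(iii)] If $I$ has level $j$ and $F_j(I,\beta)\ge100D$, then
\[
\sum_{J\text{ child of }I}F_{j+1}(J,\beta)\ll k^2\sqrt D\,F_j(I,\beta),
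\]
with an absolute implied constant.
\end{itemize}
\end{lemma}

\begin{proof}
The vectors $V_j$ with $b=0$ form a unimodular lattice, so $f_j\ge1$ by Minkowski's theorem. The rest of (i) is clear. In (ii), the coordinate $\xi$ does not change, and by \eqref{triples} the coordinate $\zeta$ changes by at most $2|\xi|$.

For (iii), let $\alpha_0$ be the left endpoint of $I$ and put $\rho=1/f_j(\alpha_0,\beta)$. By (ii), $\rho\le3/(100D)$. A triple whose vector at $(\alpha_0,\beta)$ and level $j$ is $V=(\xi,\zeta)$ has the vector
\[
V(s)=\big(\xi/\sqrt D,\ \sqrt D(\zeta+s\xi)\big)
\]
at $(\alpha_0+sD^{-j},\beta)$ and level $j+1$. For $s\in[0,1]$ we have $|V|/(2\sqrt D)\le|V(s)|\le2\sqrt D|V|$. So only triples with $\rho\le|V|\le4D\rho<1/8$ can realise $f_{j+1}(\cdot,\beta)$ on $I$.

For fixed $b$, the differences of these vectors lie in the unimodular lattice above and have norm less than $1/4$. They are therefore parallel, and the non-zero ones have norm at least $\rho$. It follows that $O(t)$ of our triples have $|V|\le t\rho$, for every $t\ge1$. Hence
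\begin{equation}\label{sumV}
\sum_V\frac1{|V|}\ll\frac k\rho.
\end{equation}

If $|\zeta|\ge2|\xi|$, then $|V(s)|\ge\sqrt D|V|/2$. Otherwise $|V|\le2|\xi|$ and $|V(s)|=|\xi|D^{-1/2}\max(1,D|s+\zeta/\xi|)$. In both cases
\[
\sum_{i=0}^{D-1}\ \sup_{i\le Ds\le i+1}\frac1{|V(s)|}\ll\frac{k\sqrt D}{|V|}.
\]
Together with \eqref{sumV}, this proves (iii).
\end{proof}

\subsection{Good levels}
Fix a countable base for the topology of $\YY$. Consider a tuple $(k,N,\OO,\eta)$, where $k\ge1/\varepsilon$, the set $\OO$ is a finite union of basic open sets, and $\eta>0$ is rational. Say that $j$ is \emph{good} for $(\alpha,\beta)$ if
\[
f_j(\alpha,\beta)\ge200D\qquad\text{or}\qquad T^{kj}\Lambda_{\alpha,\beta}\in\OO.
\]
Let $I$ have level $j$ and let $\beta_0\in\R$. Denote by $\mathcal J(I,\beta_0)$ the set of children $J$ of $I$ such that $j$ is good for some $(\alpha,\beta)$ with $\alpha\in J$ and $|\beta-\beta_0|\le\eta D^{-j/2}$. Call the tuple a \emph{frame} if, for all $j$, $I$ and $\beta_0$,
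\begin{equation}\label{goodstep}
\sum_{J\in\mathcal J(I,\beta_0)}F_{j+1}(J,\beta_0)\le D^{1/2+\varepsilon}F_j(I,\beta_0).
\end{equation}
There are countably many frames. For comparison, Lemma \ref{height}(i) always gives
\begin{equation}\label{badstep}
\sum_{J\text{ child of }I}F_{j+1}(J,\beta_0)\le D^{3/2}F_j(I,\beta_0).
\end{equation}

\begin{lemma}\label{frames}
For every $N$ and every sparse $K$ there is a frame $(k,N,\OO,\eta)$ such that $\OO$ contains $K'=\bigcup_{0\le i<k}T^iK$.
\end{lemma}

\begin{proof}
Take $k$ large. We have $M(K')\le kM(K)$. There is an open set $\OO_1\supset K'$ such that, for every $\Lambda\in\YY$, the set $\{s\in[0,1]:u_1(s)\Lambda\in\OO_1\}$ is covered by $kM(K)$ intervals of length $1/D$. Otherwise we could shrink $\OO_1$ to $K'$ and pass to a limit $\Lambda$ of the offending lattices. The corresponding sets of parameters accumulate only on $\{s\in[0,1]:u_1(s)\Lambda\in K'\}$, which gives a contradiction.

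Choose $\OO\supset K'$ and $\eta\le1/(200DN)$ so that $u_2(t)\OO\subset\OO_1$ for $|t|\le\eta$. If $F_j(I,\beta_0)\ge100D$, then \eqref{goodstep} follows from Lemma \ref{height}(iii), because $k$ is large.

Suppose that $F_j(I,\beta_0)<100D$. Let $j$ be good for $(\alpha,\beta)$, where $\alpha\in I$ and $|\beta-\beta_0|\le\eta D^{-j/2}$. Replacing $\beta_0$ by $\beta$ moves each relevant $V_j$ by at most $N\eta$, so $f_j(\alpha,\beta)<200D$. Hence $T^{kj}\Lambda_{\alpha,\beta}\in\OO$. If $\alpha_0$ is the left endpoint of $I$, then
\[
u_1\big(D^j(\alpha-\alpha_0)\big)T^{kj}\Lambda_{\alpha_0,\beta_0}=u_2\big(D^{j/2}(\beta_0-\beta)\big)T^{kj}\Lambda_{\alpha,\beta}\in\OO_1.
\]
Thus $\#\mathcal J(I,\beta_0)\le2kM(K)\le D^\varepsilon$, and \eqref{goodstep} follows from Lemma \ref{height}(i).
\end{proof}

Say that a frame \emph{serves} $(\alpha,\beta)$ at scale $n$ if, for each of the pairs $(\alpha,\beta)$ and $(\beta,\alpha)$, at most $\varepsilon n/k$ of the indices $0\le j<n/k$ are not good.

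\begin{lemma}\label{serve}
For each $(\alpha,\beta)\in\NN$ there is a finite list of frames such that, at every large scale $n$, one of them serves $(\alpha,\beta)$.
\end{lemma}

\begin{proof}
Enumerate the frames. If the lemma fails, there are scales $n_l\to\infty$ such that none of the first $l$ frames serves $(\alpha,\beta)$ at scale $n_l$. By symmetry $(\beta,\alpha)\in\NN$. Pass to a subsequence along which the averages in Proposition \ref{limits} converge for both pairs. Choose $N$ and a sparse $K$ such that both limits give mass less than $\varepsilon/2$ to $\YY\setminus(\YY_N\cup K)$. Take the frame provided by Lemma \ref{frames}.

Let $\mathcal V$ be the union of $\bigcap_{0\le i<k}T^{-i}\OO$ and the set of $\Lambda\in\YY$ whose dual contains a non-zero vector $(\xi,b,\zeta)$ with
\[
b\in\{0,N\},\qquad|(\xi,\zeta)|<\frac1{200D^{3/2}}.
\]
This set is open in $\YY$ and contains $\YY_N\cup K$. Its complement in $\YY$ is compact by Mahler's criterion. So, for large $l$, fewer than $\varepsilon n_l/2$ indices $i<n_l$ have $T^i\Lambda_{\alpha,\beta}\notin\mathcal V$.

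Suppose that $T^i\Lambda_{\alpha,\beta}\in\mathcal V$ and $k(j-1)<i\le kj$. Then either $T^{kj}\Lambda_{\alpha,\beta}\in\OO$, or some non-zero triple with $b\in\{0,N\}$ has $|V_j|<1/(200D)$. By total irrationality, $\min_{|a|<ND}\|a\alpha+N\beta\|>0$. Hence this triple satisfies \eqref{triples} once $j$ is large, and then $j$ is good in either case.

It follows that at most $\varepsilon n_l/(2k)+O(1)$ indices $j<n_l/k$ are not good. The same holds for $(\beta,\alpha)$. So this one frame serves $(\alpha,\beta)$ at scale $n_l$ for all large $l$, a contradiction.
\end{proof}

\subsection{Covering estimates}
Fix a frame and a large $n$, and put $L=\lfloor n/k\rfloor$. Implied constants may now depend on the frame. Let $E$ be the set of points of $[0,1)^2$ served at scale $n$.

Split $E$ according to which indices $j<L$ are good for $(\alpha,\beta)$ and which are good for $(\beta,\alpha)$. Since $D^\varepsilon\ge2$, there are at most $4^L\le D^{2\varepsilon L}$ classes. Fix a class $E'$. Put $e_j=0$ if $j$ is good for the points $(\alpha,\beta)$ of $E'$, and $e_j=1$ otherwise. Define $e_j'$ in the same way using $(\beta,\alpha)$. Each of $\sum e_j$ and $\sum e_j'$ is at most $\varepsilon(L+1)$. Choose $j_0$ with $D^{-j_0/2}\le\eta$.

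\emph{Fibres.} Fix $\beta$, and sum $F_j(I,\beta)$ over the intervals $I$ of level $j$ which meet $E'_\beta$. By \eqref{goodstep} and \eqref{badstep}, this sum grows by a factor of at most $D^{1/2+\varepsilon+e_j}$ from level $j$ to level $j+1$. Since $F_L\ge1$, summing over the classes shows that
\begin{equation}\label{cover1}
E_\beta\text{ meets }\ll D^{(1/2+4\varepsilon)L}\text{ intervals of level }L.
\end{equation}

\emph{The plane.} Let $I$ and $I'$ have level $j$ and left endpoints $\alpha_I$ and $\beta_{I'}$. Give $I\times I'$ the weight $F_j(I,\beta_{I'})F_j(I',\alpha_I)$. Let $W_j$ be the total weight of the squares of level $j$ which meet $E'$. By Lemma \ref{height}(ii), a child square $J\times J'$ has weight at most
\[
9F_{j+1}(J,\beta_{I'})F_{j+1}(J',\alpha_I).
\]
For $j\ge j_0$ we have $D^{-j}\le\eta D^{-j/2}$. So if $J\times J'$ meets $E'$ and $e_j=0$, then $J\in\mathcal J(I,\beta_{I'})$. The same applies to $J'$ when $e_j'=0$. Using \eqref{goodstep} or \eqref{badstep} in each coordinate, we get
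\[
W_{j+1}\le9D^{1+2\varepsilon+e_j+e_j'}W_j.
\]
As $9\le D^{4\varepsilon}$, it follows that
\begin{equation}\label{Wj}
W_j\ll D^{j+8\varepsilon L}\qquad(j_0\le j\le L).
\end{equation}
All weights are at least $1$, so
\begin{equation}\label{cover2}
E\text{ meets }\ll D^{(1+10\varepsilon)L}\text{ squares of level }L.
\end{equation}

\emph{The projection.} Here we stop refining $\beta$ halfway. Put $L'=\lceil(L+j_0)/2\rceil$, so that $D^{-L'}\le\eta D^{-j/2}$ for all $j\le L$. For $L'\le j\le L$, let $W'_j$ be the sum of $F_j(I,\beta_{I'})$ over the rectangles $I\times I'$ which meet $E'$, where $I$ has level $j$ and $I'$ has level $L'$. Then
\[
W'_{L'}\le W_{L'},\qquad W'_{j+1}\le D^{1/2+\varepsilon+e_j}W'_j.
\]
By \eqref{Wj}, we have $W'_L\ll D^{L'+(L-L')/2+10\varepsilon L}$. Therefore
\begin{equation}\label{cover3}
\pi(E)\text{ meets }\ll D^{(3/4+12\varepsilon)L}\text{ intervals of level }L.
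\end{equation}

\subsection{Conclusion}
Given a finite list of frames and an integer $n_0$, let $U$ be the set of points served at every scale $n\ge n_0$ by some frame in the list. For each frame we have $D^L\asymp2^n$. By \eqref{cover1}, \eqref{cover2} and \eqref{cover3}, the upper box dimensions of $U_\beta$, $U$ and $\pi(U)$ are at most $\frac12+4\varepsilon$, $1+10\varepsilon$ and $\frac34+12\varepsilon$ respectively. By Lemma \ref{serve}, countably many such sets $U$ cover $\NN\cap[0,1)^2$. Letting $\varepsilon\to0$ proves Theorem \ref{nondense}. \qed

\section{Packing dimension of $\EE$}\label{S5}

Since $\EE\subset\NN$, the upper bounds in Theorems \ref{main} and \ref{fibres} are proved. We turn to the lower bounds.

\subsection{A criterion}

\begin{lemma}\label{criterion}
Let $\alpha,\beta$ be irrational and let $e\in\{0,1\}$. Suppose that there are integers $p_k,r_k$ and positive integers $d_k,H_k,A_k,B_k$, with $\gcd(p_k,r_k,d_k)=1$ and $d_k\to\infty$, such that
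\begin{itemize}
\item[(a)] $d_k^2\le H_k\le d_{k+1}$ and $A_k,B_k\in[H_k,2H_k]$;
\item[(b)] $|d_k\alpha-p_k|\asymp|d_k\beta-r_k|\asymp1/H_k$;
\item[(c)] $\|A_k\alpha+e\beta\|\ll1/d_{k+1}$ and $\|e\alpha+B_k\beta\|\ll1/d_{k+1}$.
\end{itemize}
Then \eqref{bad} holds for some $\gamma,\delta$.
\end{lemma}

\begin{proof}
Define
\[
\Gamma_k=\{(a,b)\in\Z^2:ap_k+br_k\equiv0\bmod d_k\},\qquad\ell_k(a,b)=H_k\big(a(d_k\alpha-p_k)+b(d_k\beta-r_k)\big).
\]
The lattice $\Gamma_k$ has index $d_k$ in $\Z^2$, and
\begin{equation}\label{split}
a\alpha+b\beta=\frac{ap_k+br_k}{d_k}+\frac{\ell_k(a,b)}{d_kH_k}.
\end{equation}
By (b), both coefficients of $\ell_k$ have absolute value $\asymp1$. So, for $(a,b)\in S_R$, the two largest of the numbers $|a|$, $|b|$, $|\ell_k(a,b)|$ are $\asymp R$.

Fix a large constant $C$. Let $\WW$ consist of the following vectors:
\begin{itemize}
\item $(q_n(\alpha),0)$ and $(0,q_n(\beta))$ for all $n\ge0$, and $(A_k,e)$ and $(e,B_k)$ for all $k$;
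\item for each $R$, one vector $v_R\in S_R$ minimising $\|a\alpha+b\beta\|$;
\item whenever $\sqrt{d_k}/2\le R\le Cd_{k+1}$ and $\Gamma_k\cap S_R\ne\varnothing$, three vectors of $\Gamma_k\cap S_R$ minimising $|a|$, $|b|$ and $|\ell_k|$ respectively.
\end{itemize}
By \eqref{CF} and (a), the set $\WW$ is lacunary. We claim that, for all $X,Y>0$ with $Q=XY\ge1$, some $(a,b)\in\WW$ satisfies
\begin{equation}\label{dual}
|a|\ll X,\qquad|b|\ll Y,\qquad\|a\alpha+b\beta\|\ll1/Q.
\end{equation}

By symmetry assume that $X\le Y$. If $Q$ is bounded, take $(0,1)$. If $X<1$, take $(0,q_n(\beta))$ with $q_n(\beta)\le Q<q_{n+1}(\beta)$. In the remaining case, $d_k\le Q<d_{k+1}$ for some large $k$. If $Y\ge H_k$, take $(e,B_k)$.

Suppose now that $Y<H_k$, and put $Z=d_kH_k/Q$. Then $XY\ge d_k$ and $XZ\ge d_k$. Apply Minkowski's theorem in $\Gamma_k$ to the forms $a,b$ if $Y\le Z$, and to the forms $a,\ell_k$ if $Y>Z$. In both cases we obtain a non-zero $v=(a,b)\in\Gamma_k$ with
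\begin{equation}\label{three}
|a|\ll X,\qquad|b|\ll Y,\qquad|\ell_k(v)|\ll Z.
\end{equation}
By \eqref{split}, any vector of $\Gamma_k$ satisfying \eqref{three} also satisfies \eqref{dual}. It remains to replace $v$ by an element of $\WW$. Let $v\in S_R$. Then $R\ll H_k$, so $R\le Cd_{k+1}$.

If $R\ge\sqrt{d_k}/2$, consider whichever of $|a|,|b|,|\ell_k|$ is smallest at $v$, and replace $v$ by the chosen minimiser of that form. The other two forms increase by at most a bounded factor, so \eqref{three} is preserved.

If $R<\sqrt{d_k}/2$, the last term of \eqref{split} has absolute value less than $1/(2d_k)$ throughout $S_R$. The minimality of $v_R$ then forces $v_R\in\Gamma_k$. The determinant of $v$ and $v_R$ is a multiple of $d_k$ of absolute value at most $2R^2<d_k$, so it vanishes. Hence $v_R=tv$ with $|t|\le2$, and $v_R$ satisfies \eqref{three}. This proves the claim.

We finish with the classical transference argument. Let $C_1\ge1$ be an implied constant in \eqref{dual}. By Lemma \ref{lacunary} there are $\gamma,\delta$ and $c\in(0,1)$ with $\|a\gamma+b\delta\|\ge c$ on $\WW$. Put $\kappa=c/(4C_1)$.

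Suppose that $|q|xy<\kappa^3$, where $q\ne0$, $x=\|q\alpha-\gamma\|$ and $y=\|q\beta-\delta\|$. Then we can choose $X,Y>0$ with $XY=|q|/\kappa$, $Xx\le\kappa$ and $Yy\le\kappa$. The vector given by \eqref{dual} satisfies
\[
c\le\|a\gamma+b\delta\|\le|a|x+|b|y+|q|\,\|a\alpha+b\beta\|\le3C_1\kappa<c.
\]
This contradiction proves \eqref{bad}.
\end{proof}

\subsection{The Cantor set $\CC$}
The points of $\CC$ will have very large free partial quotients at odd places, and will all share the same denominators at even places. Define
\[
d_0=1,\qquad M_k=2^{d_k},\qquad H_k=M_kd_k,\qquad d_{k+1}=d_k+(2H_k)!,
\]
and let
\[
\CC=\Big\{[a_1,a_2,\dots]:\ M_k\le a_{2k+1}<2M_k,\quad a_{2k+2}=\frac{(2H_k)!}{q_{2k+1}}\quad\text{for all }k\ge0\Big\}.
\]
By induction, $q_{2k}=d_k$ and $H_k\le q_{2k+1}\le2H_k$. In particular $a_{2k+2}$ is always a positive integer.

Let $\alpha,\beta\in\CC$. Take $p_k/d_k$ and $r_k/d_k$ to be their convergents of order $2k$, and put $A_k=q_{2k+1}(\alpha)$ and $B_k=q_{2k+1}(\beta)$. By \eqref{CF}, Lemma \ref{criterion} applies with $e=0$. So \eqref{bad} holds for every pair in $\CC\times\CC$.

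\subsection{Mass distribution on $\CC$}
Let $\mu$ be the measure on $\CC$ under which the $a_{2k+1}$ are independent and uniformly distributed. Each cylinder of order $2k+1$ which meets $\CC$ has mass at most $1/M_k$ and length at least $\rho_k=1/(8H_k^2)$. Hence, for all $\alpha\in\CC$,
\[
\mu(B(\alpha,\rho_k))\le\frac4{M_k},\qquad\text{while}\qquad\frac{\log M_k}{\log(1/\rho_k)}\to\frac12.
\]
So Proposition \ref{MDP} applies to $\mu$ with $s=1/2$, and to $\mu\times\mu$ with $s=1$.

For each $\beta\in\CC$, all but countably many $\alpha$ make $(\alpha,\beta)$ totally irrational. Since $\mu$ has no atoms, we obtain
\[
\pdim(\CC\cap\EE_\beta)\ge\frac12\quad\text{for every }\beta\in\CC,\qquad\pdim\big((\CC\times\CC)\cap\EE\big)\ge1.
\]
This proves Theorem \ref{main} and the first part of Theorem \ref{fibres}. Moreover, $\CC\setminus\EE_\beta$ is countable and $(\CC\times\CC)\setminus\EE$ lies in countably many lines. Proposition \ref{product} follows.

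\subsection{Lower bound for the projection}
We now use the case $e=1$ of the criterion, so that the first coordinate records both of the free choices made at each step.

We construct a tree of rational points $(p/d,r/d)$, with $p$ and $r$ both coprime to $d$. Its root is $(1/100,1/100)$. At such a point put $M=2^d$ and $H=Md$. There are exactly $M^2$ pairs of integers $A,B\in[H,2H)$ with
\[
Ap+r\equiv p+Br\equiv-1\pmod d.
\]
To each pair we attach the child
\[
\Big(\frac{p'}{d'},\frac{r'}{d'}\Big)=\Big(\frac pd+\epsilon_1,\ \frac rd+\epsilon_2\Big),\qquad\epsilon_1=\frac{B-1}{d(AB-1)},\quad\epsilon_2=\frac{A-1}{d(AB-1)},
\]
written with $\gcd(p',r',d')=1$. Since $A\epsilon_1+\epsilon_2=\epsilon_1+B\epsilon_2=1/d$, we have
\begin{equation}\label{lines}
Ap'+r'\equiv p'+Br'\equiv0\pmod{d'}.
\end{equation}
A prime dividing $d'$ and one of $p',r'$ would therefore divide the other. So $p'$ and $r'$ are coprime to $d'$, and the construction continues.

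We have
\begin{equation}\label{inverse}
\frac1{d\epsilon_1}=A+\frac{A-1}{B-1}\in(A,A+2],
\end{equation}
and similarly for $\epsilon_2$. Thus $1/(3dH)\le\epsilon_i\le1/(dH)$. Since also $\epsilon_1\ge1/(dd')$, we get $d'\ge H$. The next value of $H$ therefore satisfies $H'\ge2^H$.

Every branch through this child converges to a point $(\alpha,\beta)$ within $2/(d'H')$ of it. Conditions (a) and (b) of Lemma \ref{criterion} follow, and (b) shows that $\alpha$ and $\beta$ are irrational. Condition (c), with $e=1$, follows from \eqref{lines}. Hence every limit point fails \eqref{ILC}.

Choose a random branch by selecting the children uniformly. Its limit is almost surely totally irrational. Indeed, suppose that $a\alpha+b\beta+c=0$ for a fixed non-zero integer triple. By (b), all sufficiently late points of the branch lie on this line. Then $a(B-1)+b(A-1)=0$ at all late steps. At each step this has conditional probability at most $1/M\le1/2$, so the event has probability zero.

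Let $\mu'$ be the distribution of $\alpha$. For two different children of a point, the numbers \eqref{inverse} differ by at least $d/(8H)$. This holds because $A$ and $B$ run through progressions of difference $d\ge100$. The first coordinates of the two children therefore differ by at least $1/(72H^3)$. So two branches which separate at this point, or earlier, give values of $\alpha$ at distance at least $1/(100H^3)$. At every step of the branch leading to $\alpha$ we obtain
\[
\mu'\Big(B\Big(\alpha,\frac1{200H^3}\Big)\Big)\le\frac1{M^2}.
\]
Since $\log M/\log H\to1$ along the branch, Proposition \ref{MDP} gives $\pdim\pi(\EE)\ge2/3$. This completes the proof of Theorem \ref{fibres}. \qed

\end{document}
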